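# Universal zero-temperature dephasing from interactions and spin-orbit disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dephasing rate vanishes as $T\to0$ in a 2-dimensional metal with spin-orbit disorder and a repulsive interaction of finite range, such as the gate-screened Coulomb interaction. The rate neither saturates nor remains linear in $T$. Solving the renormalization-group flow down to zero temperature, we obtain $\tau_\phi^{-1}\simeq3\pi T\ln^5\Lambda/\Lambda^3$, with $\Lambda=\ln(T_0/T)$. The coefficient is independent of the disorder, the spin-orbit rate and the interaction, and higher loops do not change it. We also give the crossover from the usual law and the magnetoconductance.

---

Interference between time-reversed electron paths lasts for the dephasing time $\tau_\phi$. In some experiments this time levels off on cooling [1]. Kastrinakis [2] proposed that interactions and elastic spin-orbit scattering together produce such a saturation in 2-D.

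When spin-orbit scattering relaxes all three spin components, the triplet modes are massive. The only soft Cooperon is the singlet,

$$C(q,\omega)\propto\frac1{Dq^2-i\omega+\tau_\phi^{-1}},\tag{1}$$

with $D$ the diffusion coefficient. We set $\hbar=k_B=1$ and work at large conductance $g=2\pi\nu D$, where $\nu$ is the density of states for both spins.

The established result for the singlet interaction channel is

$$\tau_\phi^{-1}=\kappa\ln(T\tau_\phi),\qquad \kappa=\frac Tg\,\frac{x^2}{2-x}.\tag{2}$$

Here $x=F_s/(1+F_s)$, and the Landau parameter $F_s$ includes the long-wavelength interaction. The unscreened case $x=1$ is due to Altshuler, Aronov and Khmelnitskii [3], and general amplitudes were treated in refs. [4,5]. Saturation was ruled out at first order in the interaction in ref. [6], and by a Ward-identity argument in ref. [7].

Eq. (2) does not by itself give the limit $T\to0$, because $g$ and $x$ must be taken at the thermal length [8], and both depend on scale. Their flow equations are known, as is the metallic fixed point $g=\infty$ for screened interactions [9–12]. Power laws for $\tau_\phi$ are known at Anderson transitions [13]. To our knowledge, the zero-temperature law in the metal has not been obtained.

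Here we derive that law, eq. (25). We take two things from the literature: the loop expansion of the interacting $\sigma$-model, and the description of dephasing by thermal Gaussian noise. We first solve the flow with error bounds, and then calculate the dephasing that it implies.

Let $G=1/t=\pi g/2$, let $c$ be the Cooper amplitude (positive for repulsion), and let $y=\ln(L/L_0)$. The starting length $L_0$ is the larger of the spin-orbit length and the range of the interaction. Eqs. (23), (24) and (26) of ref. [11], with no soft triplet modes and $\gamma_s=-x$, read

$$\frac{dG}{dy}=\frac12-f(x)+R_1,\tag{3}$$

$$\frac{dx}{dy}=\frac t2(1-x)(-x+2c+R_2),\tag{4}$$

$$\frac{dc}{dy}=-2c^2+\frac t2(x+R_3),\tag{5}$$

where

$$f(x)=1+\frac{1-x}{x}\ln(1-x)=\sum_{k\ge1}\frac{x^k}{k(k+1)}.$$

At one loop $R_1=c$, $R_2=4c^2$ and $R_3=xc+2c^2-4c^3$. Higher loops carry further powers of $t$, and they cannot generate an interaction when $x=c=0$. We assume, as usual, that their coefficients are bounded for $0\le x\le1$. All that we use about the $R_i$ is that, for small $t$ and $c\ge0$,

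$$|R_1|\le K\mu,\qquad |R_2|,|R_3|\le K\mu\,(x+c),\qquad \mu\equiv c+t,\tag{6}$$

with some constant $K$. Below, $C$ and $O(\cdot)$ denote constants depending at most on $K$, unless stated otherwise. The sign $\simeq$ means that the ratio of the two sides tends to 1.

The initial values are taken to satisfy

$$0<x_0<1,\qquad 0\le c_0\le\varepsilon,\qquad \delta\equiv\frac{t_0}{1-x_0}\le\frac{\varepsilon^2}8,\tag{7}$$

where $\varepsilon$ is a small constant fixed by $K$. The amplitude $c_0$ is small in a good metal because of the Cooper logarithm. The last condition is $g_0\gg1+F_s$. For an ideal gate at distance $d$ one has $F_s\approx4\pi e^2\nu d$, so the interaction need not be weak.

We introduce $ds=t\,dy/2$ and denote $d/ds$ by a dot:

$$\frac{\dot G}G=1-2f+2R_1,\qquad \dot x=(1-x)(-x+2c+R_2),\qquad \dot c=-4Gc^2+x+R_3.\tag{8}$$

Define

$$m(x)=(1-x)\exp[2f(x)],\qquad h(x)=x\,m(x),\qquad I=G\,h(x).\tag{9}$$

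The series for $f$ gives $1-x\le m\le1$ and $m=1+O(x^2)$. Differentiation gives $h'/h=(1-2f)/[x(1-x)]$. Therefore

$$\frac{\dot I}I=2R_1+(1-2f)\,\frac{2c+R_2}{x},\qquad\text{and so}\qquad \Big|\frac{\dot I}{I}\Big|\le\frac{C\mu}{x}.\tag{10}$$

Thus $I$ would be conserved at one loop if the Cooper channel were absent.

We first show that the flow stays at weak coupling. Consider any interval $0\le s\le S$ on which $t\le8\delta$. At $c=0$ we have $\dot c>0$, and in general $\dot c\le2-4Gc^2$, which is negative at $c=\varepsilon$. Hence $0\le c\le\varepsilon$. Also $\dot x\ge-2x$, and $1-x$ decays at most exponentially, so $0<x<1$. For $x\ge1/2$ we have $\dot x\le-x(1-x)/2$. The flow therefore passes through at most three successive stages:

- For $x\ge0.9$, $f>0.74$, and $\dot G/G\le-1/4$.
- The stage $1/2\le x\le0.9$ has duration at most $2\ln9<5$.
- For $x\le1/2$, $f<0.31$, and $\dot G/G\ge1/4$.

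The three stages give $\int_0^S\sqrt t\,ds\le(8+5+8)\sqrt{8\delta}$. Moreover,

$$c\le\sqrt t\,\big(\tfrac14+Gc^2\big)\le\tfrac14\sqrt t\,(3-\dot c).$$

Integrating the last term by parts, with $|d\sqrt t/ds|\le\sqrt t$, we obtain

$$\int_0^S\mu\,ds\le C\sqrt\delta.\tag{11}$$

Suppose that $x_0\ge1/2$. Then $I_0\ge1/(2\delta)$, and eqs. (10) and (11) give $I\ge I_0/2$ as long as $x\ge1/2$. During this time $t=h/I\le4\delta$. In the last stage $t$ decreases, which also covers $x_0<1/2$. So $t$ never reaches $8\delta$, and eq. (11) holds with $S=\infty$.

In the last stage $G\to\infty$, and $\dot c\le2-4Gc^2$ forces $c\to0$. Since $\dot x\le-x/4+3c$ there, $x$ tends to zero and is integrable in $s$. It follows that $dG/dy\to1/2$ and that $\ln G-s$ converges.

The same estimates solve the first part of the flow. Fix $x_1\gg\sqrt\delta$. While $x\ge x_1$, eqs. (8), (10) and (11) give

$$\ln\frac I{I_0}=O\Big(\frac{\sqrt\delta}{x_1}\Big),\qquad \ln\frac x{1-x}=\ln\frac{x_0}{1-x_0}-s+O\Big(\frac{\sqrt\delta}{x_1}\Big).$$

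Using $y=2\int G\,ds$, the trajectory is

$$G=\frac{I_0}{h(x)},\qquad y=2I_0\int_x^{x_0}\frac{d\xi}{\xi(1-\xi)\,h(\xi)},\tag{12}$$

with relative errors $O(\sqrt\delta/x_1)$ in $G$, $y$, $x$ and $1-x$ at given $s$. For $x_0$ near 1 the conductance first falls. It has a minimum at $f(x)=1/2$, i.e. $x\approx0.715$, and then grows.

At larger scales the Cooper channel can no longer be dropped. Put $b=Gc$. For $x\le1/2$, eqs. (8) and (10) become

$$\dot I=\rho I+2b\,[1+O(x+\mu)],\qquad \dot b=(I+b)[1+O(x+\mu)]-4b^2,$$

with $|\rho|\le3K\mu$. Take any small $\theta>0$. Choose $s_1$ so that $x+\mu\le\theta$ for $s\ge s_1$, and $\int_{s_1}^\infty\mu\,ds\le\theta$. Then $J=I\exp(-\int_{s_1}^s\rho\,ds')$ equals $I[1+O(\theta)]$, and

$$\dot J=2b\,[1+O(\theta)],\qquad \dot b=(J+b)[1+O(\theta)]-4b^2.\tag{13}$$

Since $J$ is nondecreasing, $\dot b\ge J(s_1)/2-4b^2$. So $b$ is eventually bounded away from zero, and $J\to\infty$. By increasing $s_1$ we may therefore assume $J\ge\theta^{-2}$. The ratio $w=b/\sqrt J$ then obeys

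$$\dot w=\sqrt J\,\big[1-4w^2+O(\theta)(1+w^2)\big].\tag{14}$$

We compare this with the two Riccati equations whose constant coefficients bound the bracket. Their solutions are of tanh or coth form in the variable $\int\sqrt J\,ds$, which grows at a rate of at least $1/\theta$. Hence, for any $w(s_1)\ge0$, we have $w=1/2+O(\theta)$ for all $s\ge s_2=s_1+1$. As $d\sqrt J/ds=w[1+O(\theta)]$,

$$\sqrt{I(s)}=\Big[\sqrt{I(s_2)}+\frac{s-s_2}2\Big][1+O(\theta)].\tag{15}$$

Now $\theta$ is arbitrary, and $s-\ln y$ is bounded as $y\to\infty$. We arrive at

$$G\simeq\frac y2,\qquad x\simeq\frac{\mathcal L^2}{2y},\qquad c\simeq\frac{\mathcal L}{2y},\qquad \mathcal L=\ln y+2\sqrt{I_0}.\tag{16}$$

This holds as $y\to\infty$ for all initial values (7) and all remainders (6).

The term $2\sqrt{I_0}$ makes eq. (16) valid in a second limit as well, namely $G_0\to\infty$ and $y/G_0\to\infty$ at fixed $x_0$. In that limit $s_1$ can be chosen independently of $G_0$. Indeed, eq. (12) makes $x$ small at a fixed $s$, eq. (11) keeps it small, and $\dot c\le2-4Gc^2$ gives $c=O(\sqrt\delta)$ for $s\ge1$. Then $I(s_2)\simeq I_0$, while $y(s_2)$ and $G(s_2)$ are of order $G_0$. Beyond $s_2$ we have $dG/dy=1/2+O(\theta)$ and $\dot G/G=1+O(\theta)$. Since $\ln G_0\ll\sqrt{I_0}$, eq. (15) again yields eq. (16). Eqs. (12) and (16) together thus cover all scales.

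The balance $c\simeq\sqrt{tx}/2$ found here is the analogue of Finkel'stein's for the Coulomb case [9]. Its feedback on $x$ produces the factor $\ln^2y$. Ref. [10] treated attraction by projecting the flow onto the line $x=c$. Continued to repulsion, that projection would give $x=c\propto1/y$. It does not apply here, since $x/c\to\infty$.

The flow stops at the thermal length, $L_T^2=D/T$ [11]. Charge conservation keeps the static density response $\chi=\nu(1-x)$ fixed, with $\nu$ the running density of states. Hence $D\propto G(1-x)$, and with $T_0=D_0/L_0^2$,

$$\Lambda\equiv\ln\frac{T_0}T=2y-\ln\frac{G(1-x)}{G_0(1-x_0)}.\tag{17}$$

Thus $d\Lambda/dy=2+O(t)$, and $\Lambda\simeq2y$ in both limits. From now on $D$, $\nu$, $g$ and $x$ denote the values at $L_T$.

We turn to the dephasing. At small $x$ the density fluctuations are as slow as the Cooperon itself, so we verify eq. (2) without assuming a self-consistent exponential decay. Beyond $L_T$ the Cooperon moves in a Gaussian potential of spectrum $-2T\,\mathrm{Im}V/\omega$ [3,14], where

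$$V(q,\omega)=\frac x\nu\,\frac{Dq^2-i\omega}{Dq^2-i(1-x)\omega}.\tag{18}$$

Energy transfers above $T$ do not dephase [6,15]. We impose this by a factor $\exp(-Dq^2/T)$. The form of the cutoff affects the rate only by $O(\kappa)$, without a logarithm. The correlator of the potential at distance $\mathbf r$ and time difference $u$ is then

$$N(\mathbf r,u)=\frac{\kappa(D+D_s)}{2a}\exp\Big(-\frac{r^2}{4a}\Big),\qquad a=D_s|u|+\frac DT,\qquad D_s=\frac D{1-x},\tag{19}$$

with $\kappa$ as in eq. (2). A closed diffusive path $\mathbf r_p$, $0\le p\le\eta$, interferes with its time reverse with weight $\exp(-\Phi)$, where

$$\Phi=\int_0^\eta\!\!\int_0^\eta dp\,dp'\,\big[N(\mathbf r_p-\mathbf r_{p'},p-p')-N(\mathbf r_p-\mathbf r_{p'},p+p'-\eta)\big].\tag{20}$$

As half the variance of the relative phase, $\Phi$ is nonnegative.

Let $\|\cdot\|$ be the root mean square over closed paths. We claim that

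$$\big\|\Phi-\kappa\eta\ln(1+T\eta)\big\|\le C\kappa\eta\tag{21}$$

for all $\eta$ and $x$, with a numerical constant $C$. The idea that only the mean carries the logarithm is that of Varadhan's renormalization of planar self-intersections [16].

Each component of $\mathbf r_p-\mathbf r_{p'}$ is Gaussian with variance $2D\Delta$, where $\Delta=|p-p'|(1-|p-p'|/\eta)$. We split both terms of eq. (20) at $|u|=u_1\equiv(1-x)\eta$, so that $D_su_1=D\eta$.

*(i) Both terms, $|u|>u_1$.* The variables $p-p'$ and $p+p'-\eta$ have the same distribution over the square, so $N(0,u)$ cancels. The remainder is bounded by $\kappa r^2/(4D_su^2)$, and $\|r^2\|\le CD\eta$. Its norm integrates to at most $C\kappa D\eta^2/(D_su_1)=C\kappa\eta$.

*(ii) Second term, $|u|\le u_1$.* A Gaussian integral gives $\|N\|\le\kappa\,[D_s/(2D\Delta|u|)]^{1/2}$. Integration over $u$ and $p-p'$ gives at most $C\kappa(D_su_1\eta/D)^{1/2}=C\kappa\eta$.

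*(iii) First term, $|u|\le u_1$.* This equals $2\int_0^{u_1}X_u\,du$, with $X_u=\int_0^{\eta-u}N(\mathbf r_{p+u}-\mathbf r_p,u)\,dp$. Setting $\lambda=(1-x)/(2-x)\le1/2$, its mean is

$$\kappa\int_0^{u_1}\frac{(\eta-u)\,du}{u(1-\lambda u/\eta)+\lambda/T}=\kappa\eta\ln[1+(2-x)T\eta]+O(\kappa\eta),\tag{22}$$

because the integrand differs from $\eta/(u+\lambda/T)$ by at most 2. The factor $2-x$ changes the logarithm by at most $\ln2$.

For the fluctuations, note that the velocity at a given time enters $X_u$ only through a $p$-interval of length at most $u$. Hence

$$|\delta X_u/\delta\dot{\mathbf r}|\le u\sup|\nabla N|\le\kappa/(2\sqrt{D_su}).$$

The covariance of the velocities is bounded by $2D$ times the identity. The Gaussian Poincaré inequality then gives $\mathrm{Var}\,X_u\le\kappa^2\eta/(2u)$. The standard deviation of $2\int X_u\,du$ is therefore at most $2\sqrt2\,\kappa\eta$. This proves eq. (21).

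We now define

$$\tau_\phi^{-1}=\kappa\ell,\qquad \ell=\ln(1+T\tau_\phi)\simeq\ln(T/\kappa).\tag{23}$$

With $z=\eta/\tau_\phi$, eq. (21) implies $\|\Phi-z\|\le z(C+|\ln z|)/\ell$. So the coherence decays as $\exp(-\eta/\tau_\phi)$ on the scale $\tau_\phi$, with an error $O(1/\ell)$ uniform in $x$.

For $\Lambda$ up to order $G_0$, the rate follows from eqs. (12) and (23). At lower temperatures, eqs. (16) and (17) give $\kappa\simeq\pi T\mathcal L^4/\Lambda^3$, and

$$\tau_\phi^{-1}\simeq\pi T\,\frac{\mathcal L^4}{\Lambda^3}\ln\frac{\Lambda^3}{\mathcal L^4},\qquad \mathcal L\simeq\ln\Lambda+2\sqrt{I_0}.\tag{24}$$

Finally, as $T\to0$ the dependence on $I_0$ drops out and $g\simeq\Lambda/2\pi$. We obtain our main result,

$$\boxed{\;\tau_\phi^{-1}\simeq3\pi\,T\,\frac{\ln^5\Lambda}{\Lambda^3}\simeq\frac{3}{8\pi^2}\,T\,\frac{\ln^5g}{g^3}\;}\tag{25}$$

Hence the rate vanishes faster than $T$, with a universal coefficient. This replaces the familiar $(T/g)\ln g$. Without the Cooper channel, the amplitude would remain proportional to the sample-dependent number $I_0^2$.

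The processes left out of eq. (20) do not change this limit, by power counting. Loop corrections between $L_T$ and the dephasing length are of relative order $t\ell\sim\ln\Lambda/\Lambda$. Real processes in the Cooper channel add a rate of order $tTc^2$ [17]. Even if multiplied by $\ell$, this is smaller than eq. (24) by $(c/x)^2\simeq\mathcal L^{-2}$. The massive triplet channels and phonons contribute higher powers of $T$.

The saturating solution of ref. [2] has no counterpart here. In eq. (12) of that paper, the $T$-independent root lies at the logarithmic singularity where a Cooperon mass equals the ultraviolet cutoff, the elastic scattering rate. The diffusive form of the Cooperon does not hold there.

The case treated above is special. In 3-D the couplings tend to constants, and in 1-D the flow leaves weak coupling at a finite temperature. The latter also happens in 2-D for a strictly unscreened interaction, where $x\equiv1$ and $dG/dy=-1/2+R_1$. Eq. (21) covers this case as a limit. It gives $\tau_\phi^{-1}\simeq(T/g)\ln g$ with a decreasing $g$, and no saturation, until $g\sim1$. We make no claim beyond that point. Effects that are nonperturbative in $1/g$, such as rare magnetic regions [18], are also outside our treatment. So is the far tail of the decay, where non-Gaussian density fluctuations may matter [19].

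We now check that $\tau_\phi$ is the time measured in a perpendicular field $H$, for $eHD\ll T$. The antilocalization magnetoconductance is

$$\sigma(H)-\sigma(0)=-\frac{e^2}{4\pi^2}\int_0^\infty\frac{d\eta}\eta\,\big\langle(1-\cos2eH\mathcal A)\exp(-\Phi)\big\rangle,\tag{26}$$

where $\mathcal A$ is the area enclosed by the path. Replacing $\Phi$ by $z$ gives the Hikami–Larkin–Nagaoka form [20]. The error in the integral is at most $2\int(dz/z)\,\langle|\exp(-\Phi)-\exp(-z)|\rangle$.

If $z\le1$ or $\Phi\ge z/2$, the difference inside is bounded by $2\exp(-z/2)\,|\Phi-z|$, which integrates to $O(1/\ell)$. For $z>1$, eq. (21) and Chebyshev's inequality bound the probability of $\Phi<z/2$ by $C/\ln^2(1+T\eta)$. This also integrates to $O(1/\ell)$. Therefore, uniformly in $H$,

$$\sigma(H)-\sigma(0)=\frac{e^2}{4\pi^2}\Big[\ln\frac{H_\phi}H-\Psi\Big(\frac12+\frac{H_\phi}H\Big)+O\Big(\frac1\ell\Big)\Big],\tag{27}$$

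where $\Psi$ is the digamma function and $H_\phi=1/(4eD\tau_\phi)$.

The flow also fixes the conductivity itself. By eq. (8),

$$\frac{d}{ds}\Big(G-\frac y2\Big)=2G(R_1-f)\simeq-I\simeq-\frac{s^2}4.$$

Antilocalization beyond $L_T$ adds only $O(\ell)$ to $G$. With $D\simeq\Lambda/(4\pi^2\chi)$, the two measurable quantities behave for $T\to0$ as

$$H_\phi\simeq\frac{3\pi^3\chi}{e}\,T\,\frac{\ln^5\Lambda}{\Lambda^4},\qquad \sigma=\frac{e^2}{4\pi^2}\Big[\Lambda-\frac{1+o(1)}3\ln^3\Lambda\Big].\tag{28}$$

Eq. (24) requires $\Lambda\gg g_0$, and eq. (25) further requires $\ln\Lambda\gg\sqrt{I_0}$. These temperatures are far below the experimental range for a good metal. Experiments can probe the beginning of the crossover, where for $c\ll x$ eqs. (8) and (17) give

$$\frac{d\ln\kappa}{d\ln T}=1+\frac1{2\pi g}\Big[1-2f(x)+\frac{(1-x)(4-x)}{2-x}\Big].\tag{29}$$

This exponent moves from $1-1/(2\pi g)$ to $1+3/(2\pi g)$ as screening reduces $x$ from 1 to small values. Within this theory, then, spin-orbit disorder and interactions produce no plateau in $\tau_\phi$ at any temperature. An observed plateau requires another source, such as dilute magnetic impurities [21].

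---

[1] P. Mohanty, E. M. Q. Jariwala and R. A. Webb, Phys. Rev. Lett. **78**, 3366 (1997).

[2] G. Kastrinakis, arXiv:cond-mat/0210223, version of October 2002.

[3] B. L. Altshuler, A. G. Aronov and D. E. Khmelnitskii, J. Phys. C **15**, 7367 (1982).

[4] C. Castellani, C. Di Castro, G. Kotliar and P. A. Lee, Phys. Rev. Lett. **56**, 1179 (1986).

[5] B. N. Narozhny, G. Zala and I. L. Aleiner, Phys. Rev. B **65**, 180202(R) (2002).

[6] I. L. Aleiner, B. L. Altshuler and M. E. Gershenson, Waves Random Media **9**, 201 (1999).

[7] T. R. Kirkpatrick and D. Belitz, arXiv:cond-mat/0111398.

[8] I. S. Burmistrov, I. V. Gornyi and K. S. Tikhonov, Phys. Rev. B **84**, 075338 (2011); I. S. Burmistrov, arXiv:1609.07874.

[9] A. M. Finkel'stein, JETP Lett. **45**, 46 (1987); Sov. Sci. Rev. A Phys. **14**, 1 (1990).

[10] I. S. Burmistrov, I. V. Gornyi and A. D. Mirlin, Phys. Rev. Lett. **108**, 017002 (2012).

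[11] I. S. Burmistrov, I. V. Gornyi and A. D. Mirlin, Phys. Rev. B **92**, 014506 (2015); arXiv:1503.06540.

[12] P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, Phys. Rev. Lett. **105**, 036803 (2010).

[13] D.-H. Lee and Z. Wang, Phys. Rev. Lett. **76**, 4014 (1996); I. S. Burmistrov, S. Bera, F. Evers, I. V. Gornyi and A. D. Mirlin, Ann. Phys. **326**, 1457 (2011).

[14] Y. Liao, A. Levchenko and M. S. Foster, Ann. Phys. **386**, 97 (2017).

[15] F. Marquardt, J. von Delft, R. A. Smith and V. Ambegaokar, Phys. Rev. B **76**, 195331 (2007).

[16] S. R. S. Varadhan, appendix to K. Symanzik, in *Local Quantum Theory*, ed. R. Jost (Academic, New York, 1969).

[17] W. Brenig, M. C. Chang, E. Abrahams and P. Wölfle, Phys. Rev. B **31**, 7001 (1985).

[18] B. N. Narozhny, I. L. Aleiner and A. I. Larkin, Phys. Rev. B **62**, 14898 (2000).

[19] J. A. Jacoby, C. von Keyserlingk, S. Gopalakrishnan and E. McCulloch, arXiv:2612.35630.

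[20] S. Hikami, A. I. Larkin and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980).

[21] F. Pierre and N. O. Birge, Phys. Rev. Lett. **89**, 206804 (2002).
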